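\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{\mathsf{Cent}}
\DeclareMathOperator{\var}{var}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\E}{\mathcal{E}}

\begin{document}

\title{A criterion for localizations to preserve nilpotency}
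\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $R$-localization of a nilpotent group is nilpotent for every ring $R$. This removes the binomial hypothesis from a theorem of Ivanov, Kadantsev and Krasilnikov. More generally, for an arbitrary group homomorphism $f:A\to B$, the localization $L_f$ preserves nilpotent groups of class at most $c$ if and only if the single group $L_f(A/\gamma_{c+1}A)$ is nilpotent. The condition holds for all $c$ if $B$ is nilpotent or metabelian, or if $A$ has class at most $2$. For every $c\geq 3$ we construct a localization that preserves class $c-1$ but takes a finite $2$-group of class $c$ to a non-nilpotent group, answering a question of Ivanov and Kadantsev.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f:A\to B$ be a homomorphism of groups. A group $X$ is \emph{$f$-local} if $f^*:\Hom(B,X)\to\Hom(A,X)$ is bijective. Each group $G$ has a universal map $G\to L_f(G)$ to an $f$-local group, and the functor $L_f$ is the basic example of a localization on the category of groups; see~\cite{Cas00, Lib00} for background. Farjoun asked whether localizations take nilpotent groups to nilpotent groups.

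The answer is positive for groups of class at most $2$~\cite[Th.~3.3]{Lib00}, and for localizations that preserve reflexive coequalizers~\cite{AIP21}. Ivanov, Kadantsev and Krasilnikov~\cite[Th.~6.6]{IKK26} obtained a positive answer for the \emph{$R$-localization} $L_R$, associated with the unit $\Z\to R$, when the ring $R$ is binomial or, more generally, a normed pre-$\lambda$-ring. They left other rings open, and singled out a ring $\E\subseteq\Z_7$ as a test case~\cite[Problem~2]{IKK26}. Later, Ivanov and Kadantsev~\cite{IK26} showed that the answer to Farjoun's question is negative in general: for each odd prime $p$, a $p$-group of class $3$ has a non-nilpotent localization. It therefore remains to determine which localizations preserve nilpotency.

We first settle the case of rings. We write $\var(G)$ for the variety generated by $G$. If $G$ is nilpotent of class $c$, then all groups in $\var(G)$ have class at most $c$.

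\begin{theorem*}[Corollary~\ref{cor:rings}]
For every ring $R$ and every nilpotent group $G$, the group $L_R(G)$ is nilpotent and belongs to $\var(G)$.
\end{theorem*}

This is a special case of our main result, which places no restriction on $f$. It says that preservation of nilpotency can be tested on one group in each class.

\begin{theorem*}[Theorem~\ref{thm:criterion}]
For a group homomorphism $f:A\to B$ and $c\geq1$, the following are equivalent:
\begin{enumerate}
\item $L_f(G)$ is nilpotent for every nilpotent group $G$ of class at most $c$;
\item $L_f(A/\gamma_{c+1}A)$ is nilpotent;
\item $L_f(G)\in\var(G)$ for every nilpotent group $G$ of class at most $c$.
\end{enumerate}
\end{theorem*}

We prove it for classes of homomorphisms, so that it covers all localizations. The main implication is from (2) to (1); the relation between the classes and varieties of a group and of its localization was already studied by Libman~\cite{Lib00}. The criterion can be verified for large families of maps.

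\begin{corollary*}[Corollary~\ref{cor:sufficient}]
The functor $L_f$ preserves nilpotency whenever $B$ is nilpotent, or $B$ is metabelian, or $f(A)$ is nilpotent of class at most $2$.
\end{corollary*}

In particular, Farjoun's question has a positive answer for every localization defined by homomorphisms between nilpotent groups. The bound $2$ in the corollary is optimal by~\cite{IK26}. Our next result shows that the criterion is a new condition for each $c\geq 3$. It also gives a negative answer to~\cite[Question~4]{IK26}, which asks whether all localizations of finite $2$-groups are nilpotent.

\begin{theorem*}[Theorem~\ref{thm:two-groups}]
For every $c\geq3$ there is an embedding $f:G\to H$ of a group of order $2^{c+2}$ and class $c$ into a finitely presented non-nilpotent group such that $L_f(G)\cong H$, while $L_f$ preserves nilpotent groups of class at most $c-1$.
\end{theorem*}

The arguments of~\cite{AIP21, IKK26} proceed by induction through central quotients. We work instead inside a fixed group $X$. We introduce a notion of density for subgroups of $X$, and show that a maximal subgroup of class at most $c$ contains every nilpotent group in which one of its subgroups is dense (Theorem~\ref{thm:maximal}). This is in the spirit of the classical theory of isolators in groups with unique roots~\cite[\S\S66--67]{Kur60}. The proof uses a variant of the uniqueness theorem for polynomial functions from~\cite[Th.~3.5]{IKK26}.

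In the last section we show that central quotients really are an obstacle for general rings. There is an $\E$-local group whose quotient by the center is not an $\E$-group under the induced operations (Theorem~\ref{thm:center}). This solves~\cite[Problem~1]{IKK26} in the negative.

Our sufficient conditions do not subsume the theorem of~\cite{AIP21}. A common generalization of that theorem and of the case of rings would follow from a positive solution to the following problem, stated for classes of maps. We have not been able to decide it.

\begin{problem*}
Does every localization defined by homomorphisms with free domains preserve nilpotency?
\end{problem*}

\section{Dense subgroups}

In this section we define dense subgroups, record their formal properties, and explain how they arise in local groups. Throughout Sections 1--3, $X$ denotes a fixed group.

\begin{notation}
We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. The lower and upper central series of $G$ are denoted by $\gamma_i(G)$ and $Z_i(G)$, where $\gamma_1(G)=G$ and $Z_0(G)=1$. The centralizer of $D$ in $X$ is denoted by $\Cent_X(D)$.
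\end{notation}

\begin{definition}[Dense subgroup]
Let $D\leq P\leq X$. We say that $D$ is \emph{dense} in $P$ if:
\begin{itemize}
\item[(D1)] a homomorphism from $P$ to an abelian subgroup of $X$ is trivial as soon as it is trivial on $D$;
\item[(D2)] $\Cent_X(D)=\Cent_X(P)$.
\end{itemize}
\end{definition}

\begin{remark}[Formal properties]\label{rem:formal}
The following facts are immediate from the definition.
\begin{enumerate}
\item Density is invariant under conjugation in $X$, and every subgroup is dense in itself.
\item If $D$ is dense in $P$ and $D\leq D'\leq P$, then $D'$ is dense in $P$.
\item If $D_\lambda$ is dense in $P_\lambda$ for all $\lambda$, then the subgroup generated by the $D_\lambda$ is dense in the subgroup generated by the $P_\lambda$.
\item Let $D$ be dense in $P$. Consider a map from $P^k$ to an abelian subgroup of $X$ which is a homomorphism in each variable. If it is trivial on $D^k$, then it is trivial. To see this, apply (D1) to one variable at a time.
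\end{enumerate}
\end{remark}

\begin{lemma}\label{lemma:local-dense}
Let $f:A\to B$ be a homomorphism and suppose that $X$ is $f$-local. Then, for every homomorphism $\beta:B\to X$, the subgroup $\beta f(A)$ is dense in $\beta(B)$.
\end{lemma}
\begin{proof}
If two homomorphisms $\beta(B)\to X$ agree on $\beta f(A)$, then their composites with $\beta$ are equal by locality, so they are equal. Comparison with the trivial homomorphism gives (D1). Comparison of the inclusion with conjugation by an element of $\Cent_X(\beta f(A))$ gives (D2).
\end{proof}

A subgroup that is dense in $P$ need not be dense in the intermediate subgroups. The next lemma provides the one case that we need.

\begin{lemma}\label{lemma:normal-step}
Let $D$ be a proper dense subgroup of a nilpotent group $P\leq X$. Then there is a subgroup $Q$ with $D<Q\leq P$ in which $D$ is normal and dense.
\end{lemma}
\begin{proof}
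Take the largest $j$ with $\gamma_j(P)\not\leq D$, and put $Q=D\gamma_j(P)$. Since $[D,\gamma_j(P)]\leq\gamma_{j+1}(P)\leq D$, the subgroup $D$ is normal in $Q$. Condition (D2) holds because $D\leq Q\leq P$.

Let $\chi$ be a homomorphism from $Q$ to an abelian subgroup of $X$ that kills $D$. Then $\chi$ kills $\gamma_{j+1}(P)$, so the map
\begin{equation}
P^j\to\chi(Q),\qquad (x_1,\dots,x_j)\mapsto\chi([x_1,\dots,x_j])
\end{equation}
is a homomorphism in each variable. It is trivial on $D^j$, hence trivial by Remark~\ref{rem:formal}(4). Thus $\chi$ kills $\gamma_j(P)$, which proves (D1).
\end{proof}

\section{Word functions}

In this section we show that identities pass from a dense subgroup to a nilpotent group containing it. The functions involved are polynomial in the sense of Leibman~\cite{Lei02}, and Proposition~\ref{prop:identity} is a variant of~\cite[Th.~3.5]{IKK26}. Our hypothesis is slightly different, so we include a proof.

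\begin{definition}[Word function]
A \emph{word function} on a group $P$ is a map $P^m\to P$ that is a pointwise product of constant maps and of maps $(x_1,\dots,x_m)\mapsto h(x_i)^{\pm1}$, where the $h$ are endomorphisms of $P$.
\end{definition}

\begin{proposition}\label{prop:identity}
Let $D$ be dense in a nilpotent group $P\leq X$. A word function $P^m\to P$ that is trivial on $D^m$ is trivial.
\end{proposition}
\begin{proof}
Fixing all variables but one gives a word function in one variable. Treating the variables in turn, we may therefore assume that $m=1$. The word functions $P\to P$ form a nilpotent group $\Pi$ under pointwise multiplication.

For $a\in P$, put $(T_a\varphi)(x)=\varphi(xa)$. The operator $T_a$ respects products, fixes the constants, and takes an endomorphism $h$ to the product of $h$ with the constant $h(a)$. Hence $a\mapsto T_a$ is an action of $P$ on $\Pi$ by automorphisms, and $(T_a-1)(T_b-1)=0$ on $\Pi/[\Pi,\Pi]$. It follows that $P$ acts nilpotently on the tensor powers of $\Pi/[\Pi,\Pi]$, and so on their quotients $\gamma_j(\Pi)/\gamma_{j+1}(\Pi)$. Consequently $P$ acts nilpotently on the invariant abelian subgroup $M\leq\Pi$ of functions with values in $Z(P)$.

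Suppose that $\varphi\in\Pi$ is nontrivial but trivial on $D$. If $\varphi\notin M$, then its commutator with a suitable constant has the same two properties. Since $P$ is nilpotent, after finitely many such replacements we have $\varphi\in M$. Write $Z(P)$ and $M$ additively, and for $k\geq 1$ put
\begin{equation}
\delta_k(a_1,\dots,a_k)=\bigl((T_{a_1}-1)\cdots(T_{a_k}-1)\varphi\bigr)(1).
\end{equation}
Each $\delta_k$ vanishes on $D^k$, and $\delta_k=0$ for large $k$. If $\delta_{k+1}=0$, then the identity
\begin{equation}
T_{ab}-1=(T_a-1)+(T_b-1)+(T_a-1)(T_b-1)
\end{equation}
shows that $\delta_k$ is a homomorphism in each variable, so $\delta_k=0$ by Remark~\ref{rem:formal}(4). By downward induction $\delta_1=0$. This says that $\varphi(a)=\varphi(1)=0$ for all $a$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:laws}
Let $D$ be dense in a nilpotent group $P\leq X$. Then:
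\begin{enumerate}
\item $Z_i(D)\leq Z_i(P)$ for all $i$;
\item if a subgroup $E\leq X$ contains $D$ and normalizes $P$, then $EP\in\var(E)$;
\item $P\in\var(D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For $z\in Z_i(D)$, apply Proposition~\ref{prop:identity} to the word function $[z,x_1,\dots,x_i]$.

(2) Let $w$ be a law of $E$ in $m$ variables, and fix $e_1,\dots,e_m\in E$. For $x_1,\dots,x_m\in P$, moving the letters $e_i^{\pm1}$ to the left gives
\begin{equation}
w(e_1x_1,\dots,e_mx_m)=w(e_1,\dots,e_m)\,\varphi(x_1,\dots,x_m)=\varphi(x_1,\dots,x_m).
\end{equation}
Here $\varphi$ is a product of terms $(x_i^{e})^{\pm1}$, with elements $e\in E$ that do not depend on $x_1,\dots,x_m$. So $\varphi$ is a word function on $P$. It is trivial on $D^m$ because $D\leq E$. Hence it is trivial, and $w$ is a law of $EP$.

(3) Take $E=D$ in (2).
\end{proof}

\section{Maximal nilpotent subgroups}

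In this section we prove the group-theoretic statement behind the main theorem. The difficulty is that two nilpotent subgroups of $X$ need not generate a nilpotent subgroup. We first remove it in a special case, using Kaloujnine's classical argument on the stabilizer of a normal series.

\begin{lemma}\label{lemma:join}
Let $(Q_\lambda)$ be a nonempty family of nilpotent subgroups of $X$, and let $D$ be normal and dense in each of them. Then the subgroup $S$ generated by the $Q_\lambda$ is nilpotent, and $D$ is dense in $S$.
\end{lemma}
\begin{proof}
Density follows from Remark~\ref{rem:formal}(3). The subgroup $D$ is normal in $S$, and hence so is each $Z_i(D)$. By Corollary~\ref{cor:laws}(1),
\begin{equation}
[Z_i(D),Q_\lambda]\leq D\cap Z_{i-1}(Q_\lambda)\leq Z_{i-1}(D).
\end{equation}
Thus $S$ centralizes every factor $Z_i(D)/Z_{i-1}(D)$. If $D$ has class at most $c$, where $c\geq1$, we obtain $D\leq Z_c(S)$. In any group, $\gamma_c$ commutes with $Z_c$. Therefore $\gamma_c(S)\leq\Cent_X(D)=\Cent_X(S)$, that is, $\gamma_{c+1}(S)=1$.
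\end{proof}

\begin{theorem}\label{thm:maximal}
Let $\mathcal V$ be a variety of nilpotent groups, and let $N$ be maximal among the subgroups of $X$ that belong to $\mathcal V$. If a subgroup $D\leq N$ is dense in a nilpotent group $P\leq X$, then $P\leq N$.
\end{theorem}
\begin{proof}
We prove the statement for all pairs $(D,P)$ with $Z_k(N)\leq D$, by downward induction on $k$. The case $k=0$ is the theorem.

If $k$ is the class of $N$, then $D=N$. By Corollary~\ref{cor:laws}(3) we have $P\in\mathcal V$, so $P=N$ by maximality.

Assume the statement for $k+1$. Let $Z_k(N)\leq D$, and suppose that $P\not\leq N$. By Remark~\ref{rem:formal}(2) we may replace $D$ by $P\cap N$. Lemma~\ref{lemma:normal-step} then gives a subgroup $Q\leq P$ in which $D$ is normal and dense, and which is not contained in $N$. Put
\begin{equation}
E=D\,Z_{k+1}(N)\leq N,\qquad S=\langle Q^e\mid e\in E\rangle.
\end{equation}
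The group $E$ normalizes $D$, because $[D,Z_{k+1}(N)]\leq Z_k(N)\leq D$. Hence $D$ is normal and dense in every $Q^e$. By Lemma~\ref{lemma:join}, $S$ is nilpotent and $D$ is dense in $S$.

Since $E$ normalizes $S$ and contains $D$, Corollary~\ref{cor:laws}(2) gives $ES\in\var(E)$. In particular, $ES$ is nilpotent. Moreover, $E$ is dense in $ES$ by Remark~\ref{rem:formal}(3), and $E$ contains $Z_{k+1}(N)$. The inductive hypothesis, applied to the pair $(E,ES)$, gives $ES\leq N$. This contradicts $Q\not\leq N$.
\end{proof}

\section{Nilpotency preservation}

In this section we prove the criterion and derive its consequences.

\begin{definition}[Localization defined by a class of maps]
A \emph{localization} is a reflection $\eta:G\to L(G)$ of the category of groups onto a full subcategory closed under isomorphisms, whose objects are called \emph{local}. We say that $L$ is \emph{defined by} a class $\mathcal F$ of homomorphisms if a group is local exactly when it is $f$-local for all $f\in\mathcal F$. Thus $L_f$ is defined by $\{f\}$, and every localization is defined by some class, for instance by the class of all maps $G\to L(G)$.
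\end{definition}

\begin{theorem}\label{thm:criterion}
Let $L$ be a localization defined by a class $\mathcal F$, and let $c\geq1$. The following are equivalent:
\begin{enumerate}
\item $L(G)$ is nilpotent for every nilpotent group $G$ of class at most $c$;
\item $L(A/\gamma_{c+1}A)$ is nilpotent for every $f:A\to B$ in $\mathcal F$;
\item $L(G)\in\var(G)$ for every nilpotent group $G$ of class at most $c$;
\item if $f:A\to B$ is in $\mathcal F$, and $\beta:B\to X$ is a homomorphism to a local group such that $\beta f(A)$ is nilpotent of class at most $c$, then $\beta(B)$ is nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

(2)$\Rightarrow$(4). Put $Y=L(A/\gamma_{c+1}A)$, and let $\iota:A\to Y$ be the canonical map. The map $\beta f$ kills $\gamma_{c+1}A$ and $X$ is local, so $\beta f=\rho\iota$ for some $\rho:Y\to X$. Since $Y$ is local, $\iota=\beta'f$ for some $\beta':B\to Y$. Then $\rho\beta'f=\beta f$, and hence $\rho\beta'=\beta$. Thus $\beta(B)$ is contained in the nilpotent group $\rho(Y)$.

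(4)$\Rightarrow$(3). Put $X=L(G)$. The union of a chain of groups in $\var(G)$ is again in $\var(G)$. By Zorn's lemma, $\eta(G)$ lies in a subgroup $N$ that is maximal among the subgroups of $X$ belonging to $\var(G)$.

We claim that $N$ is local. Let $f:A\to B$ be in $\mathcal F$, and let $\alpha:A\to N$ be a homomorphism. There is a unique $\beta:B\to X$ with $\beta f=\alpha$. The group $\beta(B)$ is nilpotent by (4), and $\alpha(A)$ is dense in it by Lemma~\ref{lemma:local-dense}. Theorem~\ref{thm:maximal} gives $\beta(B)\leq N$, which proves the claim.

Hence $\eta:G\to N$ extends to a homomorphism $X\to N$. Viewed as an endomorphism of $X$, it is the identity on $\eta(G)$, so it is the identity. Therefore $X=N\in\var(G)$.
\end{proof}

\begin{corollary}\label{cor:rings}
For every ring $R$ and every nilpotent group $G$, we have $L_R(G)\in\var(G)$. In particular, $L_R(G)$ is nilpotent of class at most that of $G$.
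\end{corollary}
\begin{proof}
The additive group of $R$ is abelian, so condition (4) holds for every $c$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
Let $L$ be a localization defined by a class $\mathcal F$. Suppose that each $f:A\to B$ in $\mathcal F$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $B$ is nilpotent;
\item[(b)] $L(A)$ is nilpotent;
\item[(c)] $f(A)$ is nilpotent of class at most $2$;
\item[(d)] $B$ is metabelian.
\end{itemize}
Then $L(G)\in\var(G)$ for every nilpotent group $G$.
\end{corollary}
\begin{proof}
We check condition (4) of Theorem~\ref{thm:criterion}. Put $D=\beta f(A)$ and $P=\beta(B)$, where $D$ has class at most $c$.

Case (a) is clear. In case (b), $\beta$ factors through $L(B)\cong L(A)$. For case (c), recall that every localization preserves nilpotent groups of class at most $2$~\cite[Th.~3.3]{Lib00}. So (1), and hence (4), always holds for $c=2$, and this applies to $D$.

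In case (d), regard $M=[P,P]$ as a module over the commutative ring $\Lambda=\Z[P/M]$, with the action written exponentially. Let $I$ be the augmentation ideal, and let $J$ be the ideal generated by the elements $d-1$ with $d\in D$. For $y\in P$ and $\lambda\in J^{c-1}$, the identity $[xx',y]=[x,y]^{x'}[x',y]$ shows that
\begin{equation}
x\mapsto x\,[x,y]^\lambda
\end{equation}
is an endomorphism of $P$. If it fixes $D$ pointwise, then it is the identity, by locality of $X$. This is the case for $y\in D$, since $\gamma_{c+1}(D)=1$. Thus $[x,y]^\lambda=1$ for $x\in P$ and $y\in D$. As $[y,x]=[x,y]^{-1}$, the endomorphism fixes $D$ for every $y\in P$. Hence $J^{c-1}$ annihilates $M$. By (D2), an element of $M$ annihilated by $J$ is annihilated by $I$. Replacing the factors $J$ by $I$ one at a time, we see that $I^{c-1}$ annihilates $M$. So $P$ is nilpotent.
\end{proof}

\begin{remark}[Nilpotent domains]
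If $A$ is nilpotent, then (b) is also necessary: $L_f$ preserves nilpotency if and only if $L_f(A)$ is nilpotent.
\end{remark}

Farjoun also asked whether $G\to L(G)$ is onto for finite $p$-groups $G$. Bastardas proved this for $L_f$ when $A$ and $B$ are abelian~\cite[Th.~B]{Bas03}. We obtain the following extension.

\begin{corollary}
Under the hypotheses of Corollary~\ref{cor:sufficient}, the map $\eta:G\to L(G)$ is surjective for every nilpotent group $G$ of finite exponent.
\end{corollary}
\begin{proof}
The group $X=L(G)$ is nilpotent of finite exponent. If $\eta(G)\neq X$, then $X/\eta(G)[X,X]$ is a nontrivial abelian group of finite exponent, so it maps onto $\Z/p$ for some prime $p$. Then $X$ has an element of order $p$. We obtain a nontrivial endomorphism of $X$ that kills $\eta(G)$, which is impossible.
\end{proof}

\section{Localizations of finite 2-groups}

In this section we construct, for each $c\geq3$, a localization for which the criterion holds in class $c-1$ and fails in class $c$. The overall design is due to Ivanov and Kadantsev~\cite{IK26}: a group $G$ with few endomorphisms is glued to the center of a rigid group $K$ on which it acts. Their $K$ comes from a Tarski-type monster, whose construction excludes involutions. We use a finitely presented small cancellation group instead.

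\begin{notation}[The group $G$]
Fix $c\geq3$, and put
\begin{equation}
G=\langle a,b\mid a^{2^c}=1,\ b^4=a^{2^{c-1}},\ a^b=a^{-1}\rangle.
\end{equation}
This is the quotient of $\Z/2^c\rtimes\Z/8$ by the central involution $a^{2^{c-1}}b^4$, so $|G|=2^{c+2}$. For $k\geq2$ we have $\gamma_k(G)=\langle a^{2^{k-1}}\rangle$, so $G$ has class $c$. The element $v=a^{2^{c-2}}$ generates the unique subgroup of order $4$ in $[G,G]$, and $\gamma_c(G)=\langle v^2\rangle$. The centralizer of $v$ is the abelian subgroup $G_0=\langle a,b^2\rangle$ of index $2$, and the elements outside $G_0$ invert $v$.
\end{notation}

\begin{lemma}\label{lemma:endomorphisms}
A non-injective endomorphism $\psi$ of $G$ maps $G$ into $G_0$. In particular, $\psi(v)=1$.
\end{lemma}
\begin{proof}
The center $Z(G)=\langle b^2\rangle$ is cyclic, so every nontrivial normal subgroup contains $b^4$. Thus $\psi(b^4)=1$. An element $g\notin G_0$ has the form $a^ib^j$ with $j$ odd, so $g^2=b^{2j}$ and $g^4=b^4\neq1$. For such $g$ we get $\psi(g)^4=1$, and hence $\psi(g)\in G_0$. These elements generate $G$.
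\end{proof}

\begin{notation}[The groups $S$ and $T$]
Let $F=\langle x\mid x^3\rangle*\langle y\mid y^5\rangle$, and put
\begin{equation}
r(x,y)=\prod_{k=1}^{60}\bigl((xy)^k\,xy^2\bigr).
\end{equation}
This word has $3780$ syllables. Its exponent sums $1890$ and $1950$ are divisible by $15$. For $i\in\F_3^\times$ and $j\in\F_5^\times$, put $r_{ij}=r(x^i,y^j)$. Let $W\leq[F,F]$ be the normal closure of these eight elements, and let $S=F/W$. The automorphism $\tau$ of $F$ that inverts $x$ and $y$ takes $r_{ij}$ to $r_{-i,-j}$, so it acts on $S$. Put $T=S\rtimes\langle\tau\rangle$.
\end{notation}

\begin{notation}[The complex $Y$]
The group $W$ acts freely on the Bass--Serre tree of $F$. The quotient graph $\Gamma$ has fundamental group $W$. Its edges are the elements $s\in S$, and the edge $s$ joins the vertices $s\langle x\rangle$ and $s\langle y\rangle$. A reduced path with edges $s_0,\dots,s_\ell$ has a \emph{label}, namely the reduced word of $F$ with syllables $s_{k-1}^{-1}s_k$. For each triple $(s,i,j)$, attach a $2$-cell along the closed path of length $3780$ that starts at the edge $s$ and has label $r_{ij}$. The resulting complex $Y$ is simply connected. The group $T$ acts on $Y$ without inverting edges, and it permutes the $2$-cells freely, with $\tau(s,i,j)=(\tau(s),-i,-j)$.
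\end{notation}

We use two standard results. First, consider a $C'(1/6)$ presentation in which no relator is a proper power, and no relator is conjugate to another relator or to its inverse. Then its presentation complex is aspherical (see~\cite{Lyn66, CCH81} and~\cite[\S13]{Ols91}). Second, let a group of prime order act on a finite-dimensional contractible CW-complex, so that invariant cells are fixed pointwise. Then the fixed set is nonempty and connected, by Smith theory~\cite[\S VII.10]{Bro82}.

\begin{lemma}\label{lemma:contractible}
The complex $Y$ is contractible.
\end{lemma}
\begin{proof}
Consider the sixteen cyclic words $r_{ij}^\varepsilon$ with $\varepsilon=\pm1$. We claim that a subword with at least $366$ syllables determines $i$, $j$, $\varepsilon$ and its own position.

In $r_{ij}^\varepsilon$, all exponents of $x$ equal $\varepsilon i$. The exponents of $y$ form runs of the value $\varepsilon j$, of lengths $1,\dots,60$, separated by single entries $2\varepsilon j$. The subword contains at least $183=3\cdot61$ exponents of $y$. So it contains three separators, and hence two consecutive complete runs. One of these has length at least $2$, so we can recognize $\varepsilon j$ as the only value that occurs twice in succession. The lengths of the two runs are $k$ and $k+\varepsilon$ modulo $60$. They determine $\varepsilon$ and the position, and the claim follows.

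Consequently, a path with more than $366$ edges occurs in at most one way in the boundaries of the $2$-cells: its label determines $i$, $j$, the direction and the position, and its first edge then determines $s$. Note that $366<3780/6$. Identifying all vertices of $Y$ therefore gives the complex of a presentation satisfying the hypotheses of the first result above. This aspherical complex is homotopy equivalent to the wedge of $Y$ with a family of circles. So $Y$ is aspherical as well as simply connected.
\end{proof}

\begin{lemma}\label{lemma:fixed}
\leavevmode
\begin{enumerate}
\item Every finite $2$-subgroup of $T$ is conjugate to a subgroup of $\langle\tau\rangle$.
\item If $s\in S$ has order $3$ (respectively $5$) and $\tau(s)=s^{-1}$, then $s\in\langle x\rangle$ (respectively $s\in\langle y\rangle$).
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex stabilizers in $T$ are the conjugates of the dihedral groups $\langle x,\tau\rangle$ and $\langle y,\tau\rangle$, of orders $6$ and $10$. By Smith theory every involution fixes a vertex, so it is conjugate to $\tau$. In particular, $S$ contains no involutions, and a finite $2$-subgroup of $T$ has order at most $2$. This proves (1).

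The fixed set of $\tau$ is a connected subgraph of $\Gamma$ containing the edge $1$. The adjacent edges are the nontrivial powers of $x$ and $y$, and $\tau$ fixes none of them. So the fixed set is the closed edge $1$.

Now let $s$ be as in (2). Since $S$ acts freely on edges and $2$-cells, the fixed set of $s$ consists of vertices. By Smith theory it is a single vertex. This vertex is fixed by $\tau$, because $\tau$ normalizes $\langle s\rangle$. Hence it is $\langle x\rangle$ or $\langle y\rangle$, so $s$ lies in one of these subgroups, and its order decides which.
\end{proof}

\begin{notation}[The groups $K$ and $H$]
By Lemma~\ref{lemma:contractible}, the boundary map $C_2(Y)\to H_1(\Gamma)=W/[W,W]$ is an isomorphism. So $W/[W,W]$ is a free $\Z[S]$-module, and $W/[W,F]$ is a free abelian group, with basis $(r_{ij})$. Define a conjugation-invariant homomorphism $\chi:W\to\Z/4$ by $\chi(r_{1,1})=1$, $\chi(r_{-1,-1})=-1$, and $\chi(r_{ij})=0$ otherwise. Then $\chi\tau=-\chi$, so $\tau$ acts on $K=F/\ker\chi$.

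The image $u\in K$ of $r_{1,1}$ is central of order $4$, with $\tau(u)=u^{-1}$ and $K/\langle u\rangle=S$. For all $(i,j)\in\F_3\times\F_5$ we have, in $K$,
\begin{equation}\label{eq:values}
r(x^i,y^j)=
\begin{cases}
u, & (i,j)=(1,1),\\
u^{-1}, & (i,j)=(-1,-1),\\
1, & \text{otherwise}.
\end{cases}
\end{equation}
When $i=0$ or $j=0$, this follows from the exponent sums of $r$.

Let $G$ act on $K$ through $G/G_0\cong\langle\tau\rangle$. The element $uv^{-1}\in K\rtimes G$ has order $4$, is centralized by $K$ and $G_0$, and is inverted by $b$. Put
\begin{equation}
H=(K\rtimes G)/\langle uv^{-1}\rangle.
\end{equation}
Both $K$ and $G$ embed in $H$, where $u=v$. We have $H/K=G/\langle v\rangle$ and $H/G_0=T$, and $G$ is the preimage of $\langle\tau\rangle\leq T$. The group $H$ is finitely presented because $T$ is. It is not nilpotent because $[x,b]=x\neq1$.
\end{notation}

\begin{theorem}\label{thm:two-groups}
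Let $f:G\to H$ be the inclusion. Then $L_f(G)\cong H$, so $L_f(G)$ is not nilpotent. On the other hand, $L_f$ preserves nilpotent groups of class at most $c-1$.
\end{theorem}
\begin{proof}
For the first statement it suffices to show that $H$ is $f$-local, that is, that every homomorphism $\psi:G\to H$ extends uniquely to $H$. By Lemma~\ref{lemma:fixed}(1), after conjugating in $H$ we may assume that $\psi(G)\leq G$. Let $\theta$ be any extension. Then $\theta(x)$ and $\theta(y)$ have odd order, so they lie in $K$, and they are inverted by $\psi(b)$. Together with $\psi$, they determine $\theta$.

\emph{Case 1: $\psi$ is not injective.} By Lemma~\ref{lemma:endomorphisms}, $\psi$ factors through $G/\langle v\rangle=H/K$, so an extension exists. Moreover, $\psi(b)\in G_0$ centralizes $K$. Hence $\theta(x)=\theta(y)=1$, and the extension is unique.

\emph{Case 2: $\psi$ is an automorphism of $G$.} Then $\psi(v)=v^{\pm1}$ and $\psi(G_0)=G_0$. We obtain an extension by acting on $K$ as the identity if $\psi(v)=v$, and as $\tau$ if $\psi(v)=v^{-1}$. For uniqueness, note that $\psi(b)$ acts on $K$ as $\tau$. Lemma~\ref{lemma:fixed}(2) gives $\theta(x)\in\langle x\rangle\times\langle u\rangle$ and $\theta(y)\in\langle y\rangle\times\langle u\rangle$. As these elements have odd order, $\theta(x)=x^i$ and $\theta(y)=y^j$ for some $i,j$. Then
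\begin{equation}
r(x^i,y^j)=\theta(u)=\psi(v)=u^{\pm1},
\end{equation}
and \eqref{eq:values} determines $(i,j)$.

For the second statement we check condition (4) of Theorem~\ref{thm:criterion} in class $c-1$. Let $\beta:H\to X$ be a homomorphism to an $f$-local group such that $\beta(G)$ has class at most $c-1$. Then $\beta(u)^2=\beta(v^2)=1$. Consider the homomorphism
\begin{equation}
K\rtimes G\to X,\qquad kg\mapsto\beta(\tau(k))\,\beta(g).
\end{equation}
It takes $uv^{-1}$ to $\beta(u)^{-2}=1$, so it factors through $H$. It agrees with $\beta$ on $G$, so it equals $\beta$ by locality. Thus $\beta(x)=\beta(x)^{-1}$ and $\beta(y)=\beta(y)^{-1}$. Since $x$ and $y$ have odd order, $\beta$ kills $K$, and $\beta(H)=\beta(G)$ is nilpotent.
\end{proof}

\section{The center of an \texorpdfstring{$\E$}{E}-local group}

In this section we show that the method of central quotients used in~\cite{IKK26} does not extend to all rings.

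\begin{remark}[Powers in $R$-local groups]
Let $R$ be a commutative ring and let $X$ be $R$-local. For $g\in X$, write $r\mapsto g^r$ for the unique homomorphism $R\to X$ taking $1$ to $g$. These operations make $X$ an $R$-group in the sense of Myasnikov--Remeslennikov~\cite[Prop.~2.3]{IKK26}. One of the axioms of an $R$-group is
\begin{equation}\label{eq:R5}
gh=hg\ \Rightarrow\ (gh)^r=g^rh^r.
\end{equation}
Problem~1 of~\cite{IKK26} asks for a quasi-variety of $R$-groups that includes all $R$-local groups and is closed under $X\mapsto X/Z(X)$.
\end{remark}

\begin{notation}[The ring $\E$]
Fix $\sqrt2\in\Z_7$, and let $\E=\Z_7\cap\Z[\sqrt2,1/7]$. Every additive endomorphism of $\E$ is multiplication by an element of $\E$~\cite[Prop.~8.5]{IKK26}. We have $\E/7\E=\F_7$, since $\E\cap7\Z_7=7\E$. The group $\E/\Z[\sqrt2]$ is $7$-torsion, so $\E=\Z[\sqrt2]+2\E$. As $1/\sqrt2\notin\E$, it follows that $\E/\sqrt2\,\E=\F_2$. Hence the module $M=\frac{1}{\sqrt2}\E$ satisfies $M/\E\cong\Z/2$ and contains $\binom r2$ for every $r\in\E$.
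\end{notation}

\begin{notation}[The groups $N$ and $X$]
Let $N$ be the set $\E\times\E\times M$ with the product
\begin{equation}
(a,b,m)(a',b',m')=(a+a',\,b+b',\,m+m'+ab').
\end{equation}
The subgroup $Z=0\times0\times\E$ is central, and $N/Z\cong\E^2\times\Z/2$. Let $\Bbbk$ be the fraction field of the group algebra $\F_7[\E^2]$, which is a domain. Sending the generator of $\Z/2$ to $-1$, we embed $N/Z$ in $\Bbbk^\times$. Thus $N$ acts on the additive group of $\Bbbk$ by multiplication, with kernel $Z$. Put $X=N\ltimes\Bbbk$.
\end{notation}

\begin{theorem}\label{thm:center}
The group $X$ is $\E$-local, and the operations induced on $X/Z(X)$ do not satisfy \eqref{eq:R5}. Hence no class of $\E$-groups contains all $\E$-local groups and is closed under quotients by the center.
\end{theorem}
\begin{proof}
The formula
\begin{equation}\label{eq:powers}
(a,b,m)^r=\Bigl(ra,\ rb,\ rm+\binom r2ab\Bigr)
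\end{equation}
defines a homomorphism $\E\to N$ taking $1$ to $(a,b,m)$. Any other such homomorphism has the same first two coordinates. Its third coordinate differs from that in \eqref{eq:powers} by an additive map $\E\to M\cong\E$ that kills $1$, and such a map is zero. So $N$ is $\E$-local. The groups $Z\cong\E$ and $\Bbbk$ are also $\E$-local, the latter because $\E/7\E=\F_7$.

Let $g=nw\in X$ with $n\in N$ and $w\in\Bbbk$. We show that exactly one homomorphism $\E\to X$ takes $1$ to $g$. If $n\in Z$, then the projection of any such homomorphism to $N$ is $r\mapsto n^r\in Z$. So its image lies in the $\E$-local group $Z\times\Bbbk$, which contains $g$. If $n\notin Z$, then $n$ acts on $\Bbbk$ by a scalar different from $1$, so $g$ is conjugate to $n$ and we may assume that $g=n$. The image of the homomorphism is then contained in $\Cent_X(n)$, which lies in the $\E$-local group $N$. Hence $X$ is $\E$-local.

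The description of the action shows that $Z(X)=Z$. For $g=(1,0,0)$ and $h=(0,1,0)$ we have $[g,h]\in Z$, while \eqref{eq:powers} gives
\begin{equation}
g^rh^r=(gh)^r\cdot\Bigl(0,0,\binom r2\Bigr).
\end{equation}
For $r=\sqrt2$ the last factor is not in $Z$, since $\binom{\sqrt2}{2}=1-\frac1{\sqrt2}\notin\E$.
\end{proof}

\end{document}
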